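# A one-variable proof that Kanda's solvable Lie group is not Stein

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kanda disproved Hasegawa's conjecture by finding a left-invariant complex structure on the Nakamura group $\mathbb C\ltimes\mathbb C^2$ that is not Stein. His proof uses the Snow map, a covering argument and Bochner's tube theorem. We give a short proof that uses one explicit family of discs, the chain rule, and the maximum principle in one complex variable.

## 1. Introduction

Let $G=\mathbb C\ltimes\mathbb C^2$ be $\mathbb C^3$ with the multiplication
$$
(t,x,y)\,(t',x',y')=(t+t',\;x+e^{t}x',\;y+e^{-t}y').
$$
We regard $G$ as a real Lie group. Its Lie algebra $\mathfrak g$ has the real basis
$$
\begin{aligned}
T&=(1,0,0), & X&=(0,1,0), & Y&=(0,0,1),\\
T'&=(i,0,0), & X'&=(0,i,0), & Y'&=(0,0,i).
\end{aligned}
$$
Let $J$ be the left-invariant complex structure on $G$ determined by
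$$
\mathfrak g^{1,0}=\operatorname{Span}_{\mathbb C}\bigl(T-iT',\;\;X-iX'+2i(X'+T'),\;\;Y-iY'\bigr)\subset\mathfrak g\otimes_{\mathbb R}\mathbb C. \tag{1}
$$

**Theorem** (Kanda [6]). *The complex manifold $(G,J)$ is not Stein.*

### Previous work

Hasegawa [3] conjectured that a simply connected unimodular solvable Lie group with a left-invariant complex structure is Stein, and that it is biholomorphic to $\mathbb C^n$ if the group is nilpotent. The nilpotent case was proved by Hasegawa, Rollenske, Sillari, Tomassini and Wehler [4]. The group $G$ is simply connected, solvable and unimodular, and it admits lattices by Nakamura [7]. Kanda's theorem therefore disproves the solvable case, even for universal covers of compact solvmanifolds. The theorem is also quoted in the recent work [2]. The only proof I know in the literature is Kanda's, which has three parts.

1. The Snow map $G\to G_{\mathbb C}/G^{0,1}$ of [9] is a holomorphic covering of its image. The subgroup $G^{0,1}$ is closed by a theorem of Malcev.
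2. Computing this quotient identifies $(G,J)$ with the universal cover of the tube $(\mathbb C^2\setminus\mathbb R^2)\times\mathbb C$.
3. Bochner's tube theorem [1], applied to two slit subtubes, shows that holomorphic functions do not separate the points of this cover.

In the third part one could instead quote Abe's theorem on tubes over $\mathbb C^n$, or Oka's boundary distance theorem for Riemann domains. Noguchi [8] derives both Bochner's and Abe's theorems from Oka's. Each of these variants still rests on a substantial theorem in several complex variables.

### What is new

The contribution of this note is a direct proof that needs none of the three parts and no theorem of several complex variables.

By definition, a Stein manifold $M$ is holomorphically convex [5, Definition 5.1.3]. This means that for every compact $K\subset M$ the hull
$$
\widehat K=\Bigl\{p\in M:\ |f(p)|\le \max_K|f|\ \text{ for all } f\in\mathcal O(M)\Bigr\}
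$$
is compact. We exhibit **an explicit compact set $K\subset G$ whose hull contains the ray $(-\infty,0]\times\{0\}\times\{0\}$.**

Testing convexity with a family of discs is the classical idea of Hartogs and E. E. Levi. Discs on conics also occur in standard proofs of Bochner's theorem, such as [5, §2.5]. The point here is that suitable discs can be written down on the group itself and checked directly against (1).

Section 2 contains the whole proof. Section 3 is not needed for the theorem. It shows that the same discs also recover the failure of point separation obtained by Kanda.

## 2. Proof of the theorem

The symbols $\partial_t,\partial_{\bar t},\dots$ and the subscripts in $f_t,f_{\bar t},\dots$ denote the usual Wirtinger derivatives on the underlying space $\mathbb C^3$. We write $\log$ for the principal logarithm on $\mathbb C\setminus(-\infty,0]$.

**The Cauchy–Riemann equations.** By the group law, the left-invariant real vector field with value $(\alpha,\beta,\eta)$ at the identity is
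$$
\alpha\,\partial_t+\beta e^t\partial_x+\eta e^{-t}\partial_y+\text{complex conjugate}.
$$
Hence the conjugates of the three generators in (1) are the fields
$$
T+iT'=2\partial_{\bar t},\qquad
X-iX'-2iT'=2(e^t\partial_x+\partial_t-\partial_{\bar t}),\qquad
Y+iY'=2e^{-\bar t}\partial_{\bar y}.
$$
So a smooth function $f$ is $J$-holomorphic exactly when
$$
f_{\bar t}=0,\qquad e^{-t}f_t+f_x=0,\qquad f_{\bar y}=0. \tag{2}
$$

**The discs.** Put $h(z)=z^2-z+\bar z$. For real $a,b$,
$$
h(a+ib)=a^2-b^2+2ib(a-1).
$$
On the closed unit disc, $b(a-1)=0$ forces $b=0$. Thus
$$
\text{if } |z|\le1 \text{ and } h(z) \text{ is real, then } h(z)=|z|^2. \tag{3}
$$
It follows that $s+h(z)\notin(-\infty,0]$ whenever $s\ge0$, $|z|\le1$ and $(s,z)\ne(0,0)$. For these $(s,z)$ the point
$$
\gamma_s(z)=\bigl(\log(s+h(z)),\ \bar z,\ 0\bigr)\in G
$$
is defined and depends continuously on $(s,z)$. In particular, the set
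$$
K=\{\gamma_s(z):\ 0\le s\le1,\ |z|=1\}
$$
is compact.

**The maximum principle.** Let $f$ be holomorphic on $(G,J)$ and let $0<s\le1$. Then $\gamma_s$ is smooth on the whole closed unit disc. Along it we have $e^t=s+z^2-z+\bar z$ and $x=\bar z$, so
$$
\frac{\partial t}{\partial\bar z}=e^{-t},\qquad \frac{\partial x}{\partial\bar z}=1,\qquad \frac{\partial\bar x}{\partial\bar z}=0.
$$
The chain rule and (2) give
$$
\frac{\partial}{\partial\bar z}(f\circ\gamma_s)=(e^{-t}f_t+f_x)\circ\gamma_s=0. \tag{4}
$$
Thus $f\circ\gamma_s$ is holomorphic, and the maximum principle gives
$$
|f(\log s,0,0)|=|f(\gamma_s(0))|\le\max_K|f|\qquad(0<s\le1).
$$
So $\widehat K$ contains $(-\infty,0]\times\{0\}\times\{0\}$ and is not compact. Therefore $(G,J)$ is not Stein. $\qquad\blacksquare$

## 3. Complements

**Integrability.** The equations (2) also confirm that (1) defines an integrable complex structure. The fields $\partial_{\bar t}$, $e^{-t}\partial_t+\partial_x$ and $\partial_{\bar y}$ commute, and together with their conjugates they form a frame of the complexified tangent bundle.

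**Plurisubharmonic functions.** The computation (4) applies to locally defined $f$, so the discs $\gamma_s$ with $s>0$ are holomorphic maps. By the maximum principle for subharmonic functions, every plurisubharmonic function $\varphi$ on $(G,J)$ satisfies $\varphi(r,0,0)\le\max_K\varphi$ for all $r\le0$. Hence $(G,J)$ has no plurisubharmonic exhaustion.

**Relation to Kanda's coordinates.** Kanda computes the Snow map to be
$$
\Psi(t,x,y)=(u,v,y)=(e^t-x,\ \bar x,\ y).
$$
Since $u+\bar v=e^t$, its image is the complement of $\{u+\bar v=0\}$. Our discs lie over the parabolas $u=s+v^2-v$, $y=0$, with $|v|\le1$. At $s=0$ this piece of parabola touches the omitted set at its centre and nowhere else. This picture suggested the choice of $h$.

Replacing the maximum principle by the mean value property determines all holomorphic functions on $(G,J)$. The following statement can also be deduced from Kanda's argument by means of Bochner's theorem. Our proof uses only (2), (3) and the formula defining $\Psi$.

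**Proposition.** *The holomorphic functions on $(G,J)$ are exactly the functions $F(e^t-x,\bar x,y)$ with $F$ entire on $\mathbb C^3$. In particular, none of them separates $(t,x,y)$ from $(t+2\pi i,x,y)$.*

*Proof.* Every function of this form satisfies (2). Conversely, let $f$ satisfy (2). For $R>0$ put
$$
g_R(u,v,y,z)=f\bigl(\log(u+\bar v+Rh(z)),\ \bar v+R\bar z,\ y\bigr)
$$
on the open set where the logarithm is defined. As in (4), the chain rule and (2) show that the derivatives of $g_R$ with respect to $\bar u,\bar v,\bar y,\bar z$ vanish. So $g_R$ is holomorphic.

By (3), the compact set $h(\{|z|=1\})$ has distance $\delta>0$ from $(-\infty,0]$. Therefore
$$
F_R(u,v,y)=\frac1{2\pi}\int_0^{2\pi}g_R(u,v,y,e^{i\theta})\,d\theta
$$
is defined and holomorphic on $U_R=\{(u,v,y):|u+\bar v|<\delta R\}$. We claim that
$$
F_R(e^t-x,\bar x,y)=f(t,x,y)\qquad\text{whenever }\operatorname{Re}t<\log(\delta R). \tag{5}
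$$
If $t$ is real, then $e^t>0$. By (3), the function $z\mapsto g_R(e^t-x,\bar x,y,z)$ is then defined on the whole closed unit disc, and (5) is its mean value property. For fixed $x,y$, both sides of (5) are holomorphic in $t$ on the half-plane $\operatorname{Re}t<\log(\delta R)$. The identity theorem now proves (5).

Equation (5) determines $F_R$ on the dense subset $\{0<|u+\bar v|<\delta R\}$ of $U_R$. Hence $F_{R'}=F_R$ on $U_R$ for $R'>R$. The sets $U_R$ exhaust $\mathbb C^3$, so the functions $F_R$ glue to an entire function $F$ with $f=F\circ\Psi$. $\qquad\blacksquare$
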